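\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\title{Navigable Graphs in Every Dimension:\\ Kissing Numbers and the Square-Root Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on a point set is \emph{navigable} if greedy routing reaches every point from every other. Any $n$ points in $\R^d$ have a navigable graph of average degree at most $2\sqrt n$, and also one of degree at most the kissing number $\tau_d$. We show that the better of these two constructions is essentially optimal for all $n$ and $d$: the worst-case average degree is $\min(\tau_d,\sqrt n)^{1-o(1)}$. In particular, degree $n^{1/2-o(1)}$ is already necessary in $2.41\log_2 n$ dimensions. We also show that degree $\sqrt n/\mathrm{polylog}\,n$ is necessary in $\log^{1.38}n$ dimensions, where $\log^3 n$ dimensions were used before, and that degree $\Omega(\sqrt n)$ is necessary in $n^{o(1)}$ dimensions, where $\sqrt n\log n$ were used before. Our hard instances place half of the points near the center of a kissing configuration. The first two results rest on an anti-concentration bound for random multivariate polynomials, and the third on a low-rank lift of the finite affine plane.
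\end{abstract}

\section{Introduction}
A directed graph on points $x_1,\ldots,x_n$ is \emph{navigable} if a walker who always steps to the out-neighbor nearest its destination arrives there, whatever the start and the destination. The notion comes from the study of small-world networks \cite{Kleinberg}. It is now a standard abstraction for graph-based nearest neighbor methods such as HNSW and DiskANN \cite{HNSW,DiskANN}, whose memory use and query cost depend on the number of edges.

We study the basic extremal quantity. Let $\Delta(n,d)$ be the smallest number such that every set of $n\ge 2$ points in $\R^d$ has a navigable graph, under the Euclidean distance, with average out-degree at most $\Delta(n,d)$.

\subsection{Known Bounds on Sparsity}
There are two upper bounds. The sparse neighborhood graph of Arya and Mount \cite{AryaMount} has degree $2^{O(d)}$. More precisely, its degree is at most the \emph{kissing number} $\tau_d$, the largest number of unit vectors in $\R^d$ with pairwise inner products at most $1/2$. (Kissing numbers also appear in the greedy routing games of \cite{LM}.) Independently of the dimension, Diwan, Gou, Musco, Musco and Suel \cite{Diwan} achieved average degree $O(\sqrt{n\log n})$, and Conway et al.\ \cite{Conway} improved this to $2\sqrt n$. Approximating the sparsest graph for a given input is studied in \cite{Conway,KPW}.

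For lower bounds, \cite{Diwan} showed that random sign vectors require average degree
\[
\Omega\Bigl(\min\bigl(\sqrt n/\log n,\; n^{1/2-O(\sqrt{\log n/d})}\bigr)\Bigr).
\]
Waizer and Danieli \cite{WD} obtained $\Omega(\sqrt{n/\log n})$ for random points on a sphere in $O(\log^3 n)$ dimensions. Using F\"uredi's extremal graphs, they also obtained the optimal order $\Omega(\sqrt n)$ in $O(\sqrt n\log n)$ dimensions.

These results do not determine the exponent of $\Delta(n,d)$ when $d=C\log n$ for a fixed $C$. Nor do they say whether the kissing number, a natural obstruction at a single node, can be felt by a typical node.

\subsection{Our Results}
Our main theorem answers both questions, over the whole range of $n$ and $d$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all $n\ge2$ and $d\ge1$, with $M=\min(\tau_d,\sqrt n)$,
\[
M\cdot 2^{-C(\log M)^{0.58}}\;\le\;\Delta(n,d)\;\le\;2M .
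\]
In particular, $\Delta(n,d)=\min(\tau_d,\sqrt n)^{1-o(1)}$ as $\min(n,d)\to\infty$.
\end{theorem}

The upper bound is the combination of the two known constructions, which we recall in Section~\ref{sec:upper}. The lower bound is new. It shows that the exponent of $\Delta$ grows exactly like that of the kissing number until it reaches $\sqrt n$. By the classical bounds on $\tau_d$ \cite{Wyner,KL}, this happens between $d=1.24\log n$ and $d=2.41\log n$. Past that point we have a sharper estimate.

\begin{theorem}\label{thm:log}
There is a constant $C$ such that, for all large $n$ and all $d\ge 2.41\log n$,
\[
\Delta(n,d)\ge n^{1/2-Cd^{-0.725}}/\log^C n .
\]
In particular, $\Delta(n,d)\ge\sqrt n/\log^{O(1)}n$ when $d\ge\log^{1.38}n$.
\end{theorem}

A second construction reaches the exact order $\sqrt n$ in subpolynomial dimension.

\begin{theorem}\label{thm:exact}
There are constants $c,C>0$ such that, for all large $n$:
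\begin{enumerate}
\item[(i)] if $d\ge 2^{C\sqrt{\log n\log\log n}}$, then $c\sqrt n\le\Delta(n,d)\le 2\sqrt n$;
\item[(ii)] if $d\ge C\log^2 n$, then $\Delta(n,d)\ge c\sqrt n/\log^{1/4}n$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} compares these bounds with earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Average degree forced & Dimension, earlier work & Dimension, this paper\\
\midrule
$n^{1/2-\delta}$, any fixed $\delta>0$ & $O(\delta^{-2}\log n)$ \cite{Diwan} & $2.41\log n$\\
$\sqrt n/\log^{O(1)}n$ & $O(\log^3n)$ \cite{Diwan,WD} & $\log^{1.38}n$\\
$\Omega(\sqrt n/\log^{1/4}n)$ & $O(\sqrt n\log n)$ \cite{WD} & $O(\log^2 n)$\\
$\Omega(\sqrt n)$ & $O(\sqrt n\log n)$ \cite{WD} & $2^{O(\sqrt{\log n\log\log n})}$\\
\bottomrule
\end{tabular}
\caption{Dimension that suffices for a given lower bound.}
\label{tab}
\end{table}

All three lower bounds are proven in Section~\ref{sec:lower}. We use the counting principle of \cite{Diwan}, stated in general form in \cite{WD}: if many balls around data points are large, and no two points lie together in many of them, then many edges are needed. What changes is how the balls are produced. We put half of the points, the \emph{sources}, in a tiny cluster at the origin, and we put \emph{targets} near the vectors of a kissing configuration. Seen from the cluster, a ball around a target is then a halfspace, and we may prescribe these halfspaces freely in $k$ reserved coordinates.

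It remains to find halfspaces in $\R^k$ with small overlaps. We let the sources be random polynomials $g$, and let a target $(\theta,b)$ test whether $(g(\theta)-b)^2$ is small. Squaring is the standard way to turn an incidence into a halfspace (see, e.g., \cite{CH}), but it usually squares the dimension. For $m$-variate polynomials of degree close to $m$, it only raises the dimension from about $4^m$ to about $(27/4)^m$. This is the origin of the exponent $1.38$.

\subsection{Outlook}
Theorem~\ref{thm:main} settles the exponent of $\Delta(n,d)$ in terms of the kissing number, whose own exponential growth rate is a classical open problem. It does not determine $\Delta(n,d)$ up to a constant factor. In particular, we could neither prove nor disprove that $\Delta(n,d)=\Omega(\sqrt n)$ for $d=O(\log n)$, or even for $d=\mathrm{polylog}\,n$. The remaining gap is a factor $2^{O(\log^{0.275}n)}$ at $d=2.41\log n$ and a factor $O(\log^{1/4}n)$ at $d=C\log^2n$.

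Our instances are also designed rather than random, and they use widely separated scales. They say nothing new about the random inputs of \cite{Diwan,WD}.

\section{Preliminaries}
\noindent\textbf{Notation.} We write $\log$ for the base-2 logarithm, $\ln$ for the natural logarithm, $\|\cdot\|$ for the Euclidean norm, and $\vol$ for Lebesgue measure. Data points are distinct, and graphs are directed and have no loops.

\smallskip
\noindent\textbf{Greedy Search and Navigability.} We follow the conventions of \cite{Diwan}. Given a destination $t$, order the nodes by their distance from $x_t$, breaking ties by index. Greedy search moves from $s$ to its earliest out-neighbor if that neighbor precedes $s$, and halts otherwise. It reaches every destination from every start exactly when the following condition holds.

\begin{definition}[Navigable Graph]\label{def:nav}
A graph on $x_1,\ldots,x_n$ is \emph{navigable} if, for all $s\ne t$, some out-neighbor of $s$ precedes $s$ in the order of $t$.
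\end{definition}

Every node needs an out-edge, so $\Delta(n,d)\ge1$. Also, $\Delta(n,d)$ is nondecreasing in $d$. Our hard instances have no tied distances, so the lower bounds do not depend on the tie-breaking rule.

\smallskip
\noindent\textbf{Kissing Numbers.} We need only the following bounds. The lower one is the covering bound of Chabauty, Shannon and Wyner \cite{Wyner}, and the upper one follows by comparing volumes.

\begin{fact}\label{fact:kiss}
For all $d\ge1$, $(2/\sqrt3)^d\le\tau_d\le3^d$. Here $\log(2/\sqrt3)>0.2075$.
\end{fact}

\section{Upper Bound}\label{sec:upper}
For completeness, we recall why $\Delta(n,d)\le\min(\tau_d,2\sqrt n)\le 2M$. Neither construction is new.

\smallskip
\noindent\textbf{Construction 1: Pruning \cite{AryaMount}.} For each $s$, scan the other nodes $t$ by increasing distance from $x_s$. Add the edge $(s,t)$ unless $s$ already has an out-neighbor strictly closer to $x_t$ than $x_s$ is. The result is navigable. If $(s,u)$ is added before $(s,t)$, then $\|x_u-x_s\|\le\|x_t-x_s\|\le\|x_t-x_u\|$, so the two edges form an angle of at least $60^\circ$ at $x_s$. Hence every out-degree is at most $\tau_d$.

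\smallskip
\noindent\textbf{Construction 2: Cliques \cite{Conway}.} Split the nodes into at most $\lceil\sqrt n\rceil$ groups of size at most $\lceil\sqrt n\rceil$, and make each group a clique. For each $t$ and each group not containing $t$, add an edge to $t$ from the member of the group that comes first in the order of $t$. Any $s\ne t$ now has an edge either to an earlier member of its group or to $t$. The number of edges is at most $2n(\lceil\sqrt n\rceil-1)\le 2n^{3/2}$.

\section{Lower Bounds}\label{sec:lower}
Theorems~\ref{thm:main} and~\ref{thm:log} are corollaries of the following statement, in which $k$ is the number of reserved coordinates. Let $\beta_*=\ln4/\ln(27/4)=0.7259\ldots$

\begin{theorem}\label{thm:general}
There is a universal constant $c_0\in(0,1)$, and for each $\beta\in(0,\beta_*)$ a constant $C$, such that for all $n\ge2$ and $1\le k<d$,
\[
\Delta(n,d)\ge\frac1{Ck^C}\,\min\Bigl(c_0^k\,\tau_d,\; n^{1/2-Ck^{-\beta}}\Bigr).
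\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was shown in Section~\ref{sec:upper}. Since $\Delta\ge1$ and $\log M\ge1/2$, we may assume for the lower bound that $M$ is large. Take $\beta=0.725$ and $k=\lceil(\log M)^{0.58}\rceil$. Then $k<d$, because $M\le3^d$, and $Ck^{-\beta}\le1/2$. We have $c_0^k\tau_d\ge M2^{-O(k)}$. Since $n\ge M^2$, we also have
\[
n^{1/2-Ck^{-\beta}}\ge M\cdot2^{-2Ck^{-\beta}\log M},\qquad\text{where}\quad k^{-\beta}\log M\le(\log M)^{0.5795}.
\]
The factor $Ck^C$ is $2^{O(k)}$, so the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $d_0=\lceil\log^{1.38}n\rceil$ and first suppose $d\le d_0$. Take $\beta=0.725$ and $k=\lfloor\epsilon d\rfloor$ for a small constant $\epsilon>0$. By Fact~\ref{fact:kiss}, we can choose $\epsilon$ so that $c_0^k\tau_d\ge2^{0.2075d}\ge\sqrt n$. Theorem~\ref{thm:general} then gives the stated bound. At $d=d_0$ this bound is $\sqrt n/\log^{O(1)}n$, because $1.38\cdot0.725>1$. Larger $d$ follow by monotonicity.
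\end{proof}

\subsection{From Low-Rank Incidences to Point Sets}
Both of our constructions produce an object of the following kind.

\begin{definition}[Incidence System]\label{def:system}
Let $L,J,k\ge1$ be integers. An \emph{$(L,J,k)$-system} consists of a finite set $S$ of sources, a disjoint finite set $T$ of targets partitioned into $L$ classes, and a matrix $F\in\R^{S\times T}$ of rank at most $k$. Call $s$ and $t$ \emph{incident} if $F(s,t)<0$. We require that:
\begin{enumerate}
\item[(a)] each source is incident to at most one target in each class;
\item[(b)] any two sources have at most $J$ common incident targets;
\item[(c)] there are at least $|S|L/2$ incident pairs.
\end{enumerate}
\end{definition}

The next claim realizes such a system geometrically. Its starting point is the star configuration used in \cite{Diwan} to force one node of large degree. We replace the center of the star by a cluster of sources.

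\begin{claim}[Systems Force Edges]\label{clm:embed}
Suppose that there is an $(L,J,k)$-system with $|S|+|T|\le n$, and that $\R^{d-k}$ contains $L$ unit vectors with pairwise inner products less than $1/2$. Then $\Delta(n,d)\ge|S|L/(2Jn)$.
\end{claim}

\begin{proof}
Write $F(s,t)=\langle a_s,a_t\rangle$ with $a_s,a_t\in\R^k$. Let $z_1,\ldots,z_L$ be the unit vectors, and fix $\kappa>0$ with $\|z_i-z_j\|^2\ge1+\kappa$ for all $i\ne j$. For a source $s$, and for a target $t$ in class $i$, set
\[
x_s=(\epsilon a_s,\,0),\qquad x_t=(-\delta a_t,\,z_i).
\]
Then
\[
\|x_s-x_t\|^2=1+\delta^2\|a_t\|^2+2\epsilon\delta F(s,t)+\epsilon^2\|a_s\|^2 .
\]
Choose $\delta>0$ so that $\delta^2\|a_t\|^2<\kappa/2$ for all $t$. Then choose $\epsilon>0$ so small that the following two statements hold.
\begin{itemize}
\item Every source is strictly closer to a target $t$ than every target outside the class of $t$.
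\item If $F(s,t)<0\le F(u,t)$ for sources $s,u$, then $\|x_s-x_t\|<\|x_u-x_t\|$.
\end{itemize}
Add $n-|S|-|T|$ further points, farther from each target than every source is. All of these requirements are strict inequalities, so we may perturb the points to make them, and their pairwise distances, distinct.

Consider a navigable graph and an incident pair $(s,t)$. There is an edge $(s,u)$ with $x_u$ closer to $x_t$ than $x_s$ is. Charge the pair to this edge. The node $u$ is either a source incident to $t$ or a target in the class of $t$. In the first case, the edge receives at most $J$ charges in total, by (b). In the second, it receives at most one, by (a). By (c), the graph has at least $|S|L/(2J)$ edges.
\end{proof}

We need two more claims. The first says that reserving $k$ coordinates costs little. It follows from a standard projection argument for spherical codes, given in Appendix~\ref{app}.

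\begin{claim}[Reserving Coordinates]\label{clm:reserve}
There is a universal constant $c_0\in(0,1)$ such that, for all $1\le k<d$, the space $\R^{d-k}$ contains at least $c_0^k\tau_d$ unit vectors with pairwise inner products less than $1/2$.
\end{claim}

The second is the heart of the argument and is proven in Section~\ref{sec:poly}. For $\rho\in(0,1)$ and an integer $m\ge1$, put
\begin{equation}\label{eq:params}
r=\lfloor\rho^3m\rfloor,\qquad D=\binom{m+r}{m}\le4^m,\qquad J=\lfloor(1-\rho)D\rfloor .
\end{equation}

\begin{claim}[Polynomial Systems]\label{clm:poly}
For each $\rho\in(0,1)$ there is a constant $C_1\ge1$ with the following property. For all $m$ with $J\ge1$, and all integers $N,L\ge1$, there is an $\bigl(L,J,3\binom{m+2r}{m}\bigr)$-system with $|S|=N$ and $|T|\le C_1^mL^2N^{2/J}$.
\end{claim}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
Let $\phi(x)=(1+x)\ln(1+x)-x\ln x$. By Stirling's formula, $\ln\binom{m+j}{m}=(\phi(x)+o(1))m$ when $m\to\infty$ and $j/m\to x$. Since $\phi(1)/\phi(2)=\beta_*$, we can fix $\rho<1$ with $\phi(\rho^3)/\phi(2\rho^3)>\beta$.

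We may assume that $k$ exceeds a constant depending on $\beta$. For smaller $k$, a large $C$ makes the claimed bound at most $1$. Let $m$ be the largest integer with $3\binom{m+2r}{m}\le k$. Then
\[
\ln k=(\phi(2\rho^3)+o(1))m\qquad\text{and}\qquad\ln J=(\phi(\rho^3)+o(1))m .
\]
Hence $k^\beta\le J\le k$ and $C_1^m\le k^{O(1)}$. Define
\[
\Lambda=\min\Bigl(c_0^k\tau_d,\;\frac{n^{1/2-1/J}}{\sqrt{2C_1^m}}\Bigr).
\]
It suffices to show that $\Delta(n,d)\ge\Lambda/(8k)$, which is trivial if $\Lambda<1$. Otherwise apply Claim~\ref{clm:poly} with $L=\lfloor\Lambda\rfloor\ge\Lambda/2$ and $N=\lceil n/2\rceil$. The resulting system has rank at most $k$ and $|T|\le n/2$, so $|S|+|T|\le n$. Claim~\ref{clm:reserve} supplies the $L$ unit vectors, and Claim~\ref{clm:embed} gives $\Delta(n,d)\ge L/(4J)\ge\Lambda/(8k)$.
\end{proof}

\subsection{Probabilistic Claims about Polynomials}\label{sec:poly}
Fix $\rho$ and $m$, and use the notation of \eqref{eq:params}. For $\theta\in[0,1]^m$, let $v(\theta)\in\R^D$ list the values at $\theta$ of all monomials of degree at most $r$. Note that $1\le\|v(\theta)\|\le\sqrt D$. We will show that $v(\theta)$ is rarely close to any fixed subspace of dimension at most $J$.

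Order monomials lexicographically, comparing the exponent of $\theta_1$ first. Call a polynomial \emph{monic} if its largest monomial has coefficient $1$. We start from an elementary sublevel estimate in the spirit of \cite{CCW}, proven in Appendix~\ref{app}.

\begin{claim}[Monic Polynomials are Rarely Small]\label{clm:monic}
Let $H$ be monic with largest monomial $\theta_1^{\nu_1}\cdots\theta_m^{\nu_m}$. If $\lambda>0$ and $\lambda\nu_i\le\rho$ for all $i$, then
\[
\int_{[0,1]^m}|H|^{-\lambda}\le A^m,\qquad\text{where } A=\frac2{1-\rho}.
\]
\end{claim}

The next claim is a nonconcentration inequality of the kind studied by Gressman \cite{Gressman}. We need its dependence on $m$, so we prove it directly. Relating the determinant to a product of monic polynomials is a classical device from the theory of transfinite diameter \cite{Zaharjuta}.

\begin{claim}[Large Sets Have Large Determinants]\label{clm:det}
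Every compact $E\subseteq[0,1]^m$ of positive volume contains points $\theta^{(1)},\ldots,\theta^{(D)}$ with
\[
\bigl|\det\bigl(v(\theta^{(1)}),\ldots,v(\theta^{(D)})\bigr)\bigr|\ge\bigl(\vol(E)/A^m\bigr)^{\rho^2D}.
\]
\end{claim}

\begin{proof}
List the monomials in increasing order. Let $W_i$ be the determinant of the first $i$ monomials evaluated at the first $i$ points, with $W_0=1$. Suppose that $i-1$ points have been chosen and $W_{i-1}\neq0$. By cofactor expansion, $W_i/W_{i-1}=h_i(\theta^{(i)})$, where $h_i$ is a monic polynomial whose largest monomial is the $i$th one. Choose $\theta^{(i)}\in E$ to maximize $|h_i|$. The maximum is positive because $\vol(E)>0$.

With $H=h_1\cdots h_D$, we get $|W_D|=\prod_i\max_E|h_i|\ge\max_E|H|$. The polynomial $H$ is monic, and its largest monomial is the product of all $D$ monomials. This product has degree at most $Dr$ and is symmetric in the variables, so each variable has exponent at most $Dr/m\le\rho^3D$. Claim~\ref{clm:monic} with $\lambda=1/(\rho^2D)$ now gives
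\[
\vol(E)\,|W_D|^{-\lambda}\le\int_E|H|^{-\lambda}\le A^m. \qedhere
\]
\end{proof}

\begin{claim}[Subspaces are Avoided]\label{clm:avoid}
There is a constant $C_2\ge1$, depending only on $\rho$, such that for every linear subspace $U\subseteq\R^D$ with $\dim U\le J$, and for $\theta$ uniform in $[0,1]^m$,
\[
\E\bigl[1/\dist(v(\theta),U)\bigr]\le C_2^m .
\]
\end{claim}

\begin{proof}
For $0<\eta\le1$, let $E_\eta=\{\theta\in[0,1]^m:\dist(v(\theta),U)\le\eta\}$. Take any $D$ points of $E_\eta$, and write their vectors $v(\theta)$ as the rows of a matrix, in an orthonormal basis extending a basis of $U$. Every column has norm at most $D$. The last $D-\dim U\ge\rho D$ columns have norm at most $\eta\sqrt D$. By Hadamard's inequality, the determinant is at most $D^D\eta^{\rho D}$ in absolute value. Comparing with Claim~\ref{clm:det} gives
\[
\vol(E_\eta)\le A^mD^{1/\rho^2}\eta^{1/\rho}.
\]
The exponent $1/\rho$ exceeds $1$, so
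\[
\E\bigl[1/\dist(v(\theta),U)\bigr]\le1+\int_1^\infty\vol(E_{1/x})\,dx\le1+\frac{\rho}{1-\rho}\,A^mD^{1/\rho^2}.
\]
The claim follows because $D\le4^m$.
\end{proof}

\begin{proof}[\textbf{Proof of Claim~\ref{clm:poly}}]
Let $K=C_2^m$ and $p=\bigl(KL(2N)^{2/(J+1)}\bigr)^{-1}\le1$. Draw $\theta^{(1)},\ldots,\theta^{(L)}$ uniformly from $[0,1]^m$. For each of the $N$ sources $s$, draw a polynomial $g_s$ of degree at most $r$ with standard Gaussian coefficients. All choices are independent.

The targets in class $i$ are the pairs $(i,b)$ with $b\in p\mathbb Z$ and $|b|\le2\sqrt D+p$. Thus
\[
|T|\le 7L\sqrt D/p\le14\cdot2^mKL^2N^{2/J},
\]
which is the required bound with $C_1=28C_2$. Define
\[
F\bigl(s,(i,b)\bigr)=\bigl(g_s(\theta^{(i)})-b\bigr)^2-p^2/4 .
\]

\emph{Rank.} Expand $F$ as $g_s^2(\theta^{(i)})-2b\,g_s(\theta^{(i)})+(b^2-p^2/4)$. The polynomial $g_s^2$ has degree at most $2r$, so the three terms have ranks at most $\binom{m+2r}{m}$, $D$ and $1$. Their sum is at most $3\binom{m+2r}m$.

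\emph{Properties (a) and (c).} Incidence means that $|g_s(\theta^{(i)})-b|<p/2$, so (a) always holds. Given $\theta^{(i)}$, the value $g_s(\theta^{(i)})$ is a centered Gaussian with variance in $[1,D]$. With probability at least $3/4$, it lies in $[-2\sqrt D,2\sqrt D]$ and is not an odd multiple of $p/2$. In that case $s$ is incident to a target of class $i$. By Markov's inequality, (c) fails with probability at most $1/2$.

\emph{Property (b).} Fix two sources and let $h$ be the difference of their polynomials. If they share $J+1$ targets, then by (a) we have $|h(\theta^{(i)})|<p$ for $J+1$ different classes $i$. We bound the probability of this event for a fixed set of classes, say $1,\ldots,J+1$. Let
\[
\delta_i=\dist\bigl(v(\theta^{(i)}),\ \mathrm{span}\{v(\theta^{(j)}):j<i\}\bigr).
\]
Condition on the points $\theta^{(1)},\ldots,\theta^{(J+1)}$. Given the earlier values of $h$, the value $h(\theta^{(i)})$ is Gaussian with variance $2\delta_i^2$, so it lies in $(-p,p)$ with probability at most $p/\delta_i$. The event therefore has probability at most $\E\prod_{i=1}^{J+1}(p/\delta_i)$. Each span has dimension at most $J$. Integrating out $\theta^{(J+1)},\ldots,\theta^{(1)}$ in this order with Claim~\ref{clm:avoid} bounds the expectation by $(Kp)^{J+1}$.

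By a union bound, (b) fails with probability at most
\[
\binom N2\binom L{J+1}(Kp)^{J+1}\le\frac{N^2}2\,(LKp)^{J+1}=\frac18 .
\]
So (a), (b) and (c) hold together with positive probability.
\end{proof}

\subsection{Lower Bound of the Exact Order}
The random construction loses a factor of $J$ in Claim~\ref{clm:embed}. To prove Theorem~\ref{thm:exact}, we build a system with $J=1$ from points and lines modulo a prime $q$. Multiplication modulo $q$ does not have low rank over $\R$, but it agrees with a low-rank integer matrix up to a multiple of $q$. That multiple usually lies in a short window, and we use a polynomial that vanishes on the window. Interpolating on the window where a sum concentrates is an idea of Alman and Williams \cite{AW}, who used it to show that Hadamard matrices are not rigid.

\begin{claim}[Arithmetic Systems]\label{clm:arith}
Let $w,h\ge1$ and $R\ge0$ be integers, let $\ell=\lceil2\sqrt h/(4R+1)\rceil$, and let $q\in[2^w,2^{w+1}]$ be prime. There is a $(q,1,k)$-system with
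\[
k=\bigl(h2^{\lceil w/h\rceil}+1\bigr)^{4R+2},\qquad|S|\ge2\ell\,4^w,\qquad|S|+|T|\le24\ell\,4^w .
\]
\end{claim}

\begin{proof}
Let $X=\{0,\ldots,2^w-1\}$. Split the $w$ bit positions into $h$ blocks, possibly empty, of size at most $\lceil w/h\rceil$. For $\xi\in X$ write $\xi=\xi_1+\cdots+\xi_h$, where $\xi_i$ keeps only the bits of $\xi$ in block $i$. For $\alpha\in\{0,\ldots,q-1\}$ define
\[
G_\alpha(\xi)=\sum_{i=1}^h(\alpha\xi_i\bmod q)-\mu_\alpha,
\]
where $\mu_\alpha$ is an integer nearest to the mean of the sum over $\xi\in X$. Then $G_\alpha(\xi)\equiv\alpha\xi-\mu_\alpha\pmod q$.

For uniform $\xi$, the $h$ summands are independent and lie in $[0,q)$, so their sum has variance at most $hq^2/4$. Put $Q=4\ell q$. By Chebyshev's inequality, for each $\alpha$, at least $3/4$ of all $\xi\in X$ satisfy
\begin{equation}\label{eq:window}
|G_\alpha(\xi)|\le\sqrt h\,q+\tfrac12\le2\sqrt h\,q\le(R+\tfrac14)Q .
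\end{equation}

The sources are the pairs $(\xi,y)$ with $\xi\in X$ and $y$ an integer in $[Q/4,3Q/4)$. The targets in class $\alpha$ are the pairs $(\alpha,b)$ with $b$ an integer in $[0,Q)$. Thus $|S|=2^{w+1}\ell q$ and $|T|=4\ell q^2$, which gives the size bounds. Define
\[
\psi=G_\alpha(\xi)+y-b,\qquad F\bigl((\xi,y),(\alpha,b)\bigr)=\prod_{j=-R}^R(\psi-jQ)^2-\frac12 .
\]
Since $\psi$ is an integer, incidence means that $\psi=jQ$ for some $|j|\le R$.

\emph{Rank.} Let $V$ be the space of functions on $S$ spanned by $y$ and by the indicators of the possible values of each $\xi_i$. It contains the constants and has dimension at most $h2^{\lceil w/h\rceil}+1$. For a fixed target we have $\psi\in V$. So every column of $F$ lies in the span of the products of $4R+2$ elements of $V$, which has dimension at most $k$.

\emph{Properties (a) and (c).} Incidence forces $b\equiv G_\alpha(\xi)+y\pmod Q$, which gives (a). If \eqref{eq:window} holds, then $-RQ\le G_\alpha(\xi)+y<(R+1)Q$, so this choice of $b$ is indeed incident. This gives (c).

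\emph{Property (b).} Suppose that distinct sources $(\xi,y)$ and $(\xi',y')$ are both incident to $(\alpha,b)$. Then $G_\alpha(\xi)+y\equiv G_\alpha(\xi')+y'\pmod Q$. If $\xi=\xi'$, this forces $y=y'$, so $\xi\ne\xi'$. Reducing modulo $q$ gives $\alpha(\xi-\xi')\equiv y'-y\pmod q$. This determines $\alpha$, since $0<|\xi-\xi'|<q$. By (a), it also determines $b$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}}]
We choose $h$ and $R$ below, and they determine $\ell=O(\sqrt{\log n})$. Let $w$ be the largest integer with $24\ell\,4^w\le n$, so that $1\le w\le\log n$. Bertrand's postulate provides the prime $q$. The system of Claim~\ref{clm:arith} then has
\[
|S|\ge n/48\qquad\text{and}\qquad\sqrt{n/(96\ell)}\le q\le\sqrt n .
\]
By Fact~\ref{fact:kiss} and Claim~\ref{clm:reserve}, there are $q$ unit vectors in $O(\log n)$ dimensions with pairwise inner products less than $1/2$. So Claim~\ref{clm:embed} gives
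\[
\Delta\bigl(n,\,k+O(\log n)\bigr)\ge\frac{1}{1000}\sqrt{n/\ell}.
\]

For (i), take $h=\lceil\log n/\log\log n\rceil$ and $R=\lceil\sqrt h\rceil$. Then $\ell=1$ and $2^{\lceil w/h\rceil}\le2\log n$, so
\[
k=(\log n)^{O(\sqrt h)}=2^{O(\sqrt{\log n\log\log n})}.
\]
The matching upper bound is Construction 2 of Section~\ref{sec:upper}.

For (ii), take $h=\lceil\log n\rceil$ and $R=0$. Then $\ell=O(\sqrt{\log n})$ and $k=(2h+1)^2=O(\log^2n)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. \emph{STOC}, 2017.
\bibitem{AryaMount} S.~Arya and D.~M.~Mount. Approximate nearest neighbor queries in fixed dimensions. \emph{SODA}, 1993.
\bibitem{CCW} A.~Carbery, M.~Christ, and J.~Wright. Multidimensional van der Corput and sublevel set estimates. \emph{J.\ Amer.\ Math.\ Soc.}, 12:981--1015, 1999.
\bibitem{CH} T.~M.~Chan and S.~Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. \emph{SODA}, 2023.
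\bibitem{Conway} A.~Conway, L.~Dhulipala, M.~Farach-Colton, R.~Johnson, B.~Landrum, C.~Musco, Y.~Shechter, T.~Suel, and R.~Wen. Efficiently constructing sparse navigable graphs. arXiv:2507.13296, 2025.
\bibitem{Diwan} H.~Diwan, J.~Gou, C.~Musco, C.~Musco, and T.~Suel. Navigable graphs for high-dimensional nearest neighbor search: Constructions and limits. \emph{NeurIPS}, 2024. arXiv:2405.18680.
\bibitem{Gressman} P.~T.~Gressman. Geometric averaging operators and nonconcentration inequalities. arXiv:1906.04599, 2019.
\bibitem{KL} G.~A.~Kabatiansky and V.~I.~Levenshtein. Bounds for packings on a sphere and in space. \emph{Problemy Peredachi Informatsii}, 14, 1978.
\bibitem{KPW} S.~Khanna, A.~Padaki, and E.~Waingarten. Sparse navigable graphs for nearest neighbor search: Algorithms and hardness. arXiv:2507.14060, 2025.
\bibitem{Kleinberg} J.~Kleinberg. The small-world phenomenon: An algorithmic perspective. \emph{STOC}, 2000.
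\bibitem{LM} P.~Lenzner and P.~Machaira. Greedy routing reachability games. arXiv:2601.23126, 2026.
\bibitem{HNSW} Y.~A.~Malkov and D.~A.~Yashunin. Efficient and robust approximate nearest neighbor search using hierarchical navigable small world graphs. \emph{IEEE TPAMI}, 42, 2020.
\bibitem{DiskANN} S.~J.~Subramanya, Devvrit, R.~Kadekodi, R.~Krishnaswamy, and H.~V.~Simhadri. DiskANN: Fast accurate billion-point nearest neighbor search on a single node. \emph{NeurIPS}, 2019.
\bibitem{WD} T.~Waizer and Y.~Danieli. The price of almost navigability. arXiv:2609.02498, 2026.
\bibitem{Wyner} A.~D.~Wyner. Capabilities of bounded discrepancy decoding. \emph{Bell System Technical Journal}, 44, 1965.
\bibitem{Zaharjuta} V.~P.~Zaharjuta. Transfinite diameter, Chebyshev constants, and capacity for compacta in $\mathbb C^n$. \emph{Math.\ USSR-Sbornik}, 25, 1975.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

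\begin{proof}[\textbf{Proof of Claim~\ref{clm:reserve}}]
Let $j\ge2$, let $z\in\R^j$ be a unit vector, and let $e$ be a uniformly random unit vector. The probability that $\frac12<\sqrt j\,\langle z,e\rangle<1$ is positive for every $j$. As $j\to\infty$, it tends to the corresponding probability for a standard Gaussian. It is therefore at least a universal constant $c_0\in(0,1)$.

Now take any set of unit vectors $z_i\in\R^j$ with pairwise inner products at most $1/2$. For some $e$, at least a $c_0$ fraction of them have $w_i=\langle z_i,e\rangle\in\bigl(\frac1{2\sqrt j},\frac1{\sqrt j}\bigr)$. Keep these vectors, and let $y_i=z_i-w_ie\neq0$. For two of them with $w_i\ge w_{i'}$, we have $w_{i'}>w_i/2$, and so
\[
\langle y_i,y_{i'}\rangle\le\tfrac12-w_iw_{i'}<\tfrac12(1-w_i^2)\le\tfrac12\|y_i\|\,\|y_{i'}\| .
\]
After normalizing, the $y_i$ are unit vectors in $e^\perp\cong\R^{j-1}$ with pairwise inner products less than $1/2$. Apply this step $k$ times, starting from an optimal kissing configuration in $\R^d$.
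\end{proof}

\begin{proof}[\textbf{Proof of Claim~\ref{clm:monic}}]
First let $m=1$ and write $\nu=\nu_1$. The case $\nu=0$ is trivial. Otherwise $H(x)=\prod_{j=1}^\nu(x-\zeta_j)$ with $\zeta_j\in\mathbb C$. By H\"older's inequality,
\[
\int_0^1|H|^{-\lambda}\le\max_j\int_0^1|x-\operatorname{Re}\zeta_j|^{-\lambda\nu}\,dx\le\int_{-1/2}^{1/2}|x|^{-\lambda\nu}\,dx=\frac{2^{\lambda\nu}}{1-\lambda\nu}\le A .
\]
For $m>1$, write $H=\theta_1^{\nu_1}H_1(\theta_2,\ldots,\theta_m)+(\text{terms of lower degree in }\theta_1)$. Then $H_1$ is monic with largest monomial $\theta_2^{\nu_2}\cdots\theta_m^{\nu_m}$, and it is nonzero almost everywhere. Wherever $H_1\ne0$, the case $m=1$ applied to $H/H_1$ gives $\int_0^1|H|^{-\lambda}\,d\theta_1\le A\,|H_1|^{-\lambda}$. Integrating over the other variables and using induction on $m$ completes the proof.
\end{proof}

\end{document}
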